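\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{An Elementary Approach to S\'ark\"ozy's Local Extrema Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:\N\to(0,\infty)$ be multiplicative and let $\omega>0$. Mangerel recently showed
that if the integers $n$ with $f(n)>\omega\max\{f(n-1),f(n+1)\}$ have logarithmic density
$0$, then $f(n)\asymp n^\lambda$ for some $\lambda$, away from the multiples of at most
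one prime. His proof uses the Matom\"aki--Radziwi\l\l{} theorem and a quantitative bound
for binary correlations of multiplicative functions. We give a short proof whose only
inputs are the Tur\'an--Kubilius inequality and the theorems of Mertens and Dirichlet. It
requires only that the lower logarithmic density vanish, and it also recovers the
applications to two conjectures of S\'ark\"ozy.
\end{abstract}
\maketitle

\section{Introduction}
Given $f:\N\to(0,\infty)$ and $\omega>0$, put
\begin{align*}
\mc L_f(\omega)&:=\{n\ge2:\ f(n)>\omega\max\{f(n-1),f(n+1)\}\},\\
\mc S_f(\omega)&:=\{n\ge2:\ f(n)<\omega^{-1}\min\{f(n-1),f(n+1)\}\}.
\end{align*}
For $\omega=1$ these are the strict local maxima and minima of $f$. S\'ark\"ozy
\cite[Conjectures 53 and 54]{Sar} conjectured that both sets are infinite whenever
$f:\N\to\N$ is multiplicative and does not resemble a power $n^k$ on the primes. Mangerel
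\cite{Man} proved the conjecture for $\omega=1$. He showed that the one for general
$\omega$ is true for completely multiplicative functions, but false otherwise.

Behind these results lies a structure theorem, \cite[Thm.~1.8]{Man}, and the purpose of
this note is to give it a short elementary proof. Write $f_\lambda(n):=f(n)/n^\lambda$, and
let
$$
\underline\delta(\mc A):=\liminf_{x\to\infty}\frac1{\log x}\sum_{n\le x,\ n\in\mc A}\frac1n
$$
be the lower logarithmic density of $\mc A\subseteq\N$. Following \cite{Man}, we let
$\mc B_f$ be the set of \emph{powerfully bad} primes for $f$, meaning those $p$ for which
the sequence $(\log f(p^k))_{k\geq 1}$ is unbounded.

\begin{thm}[Functions with few local extrema]\label{thm:main}
Let $f:\N\to(0,\infty)$ be multiplicative, let $\omega>0$, and suppose that
$\underline\delta(\mc L_f(\omega))=0$ or $\underline\delta(\mc S_f(\omega))=0$. Then there
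are $\lambda\in\R$ and an integer $P$, equal to $1$ or to a prime, such that
$$
\sup_{(n,P)=1}|\log(f(n)/n^\lambda)|<\infty .
$$
In particular, $|\mc B_{f_\lambda}|\le1$.
\end{thm}

The same argument gives the applications to S\'ark\"ozy's conjectures,
\cite[Thms.~1.4 and 1.10]{Man}.

\begin{thm}[S\'ark\"ozy's conjectures]\label{thm:sark}
Let $f:\N\to\N$ be multiplicative, and suppose that for every integer $k\ge0$ at least two
primes satisfy $f(p)\ne p^k$. Then $\mc L_f(\omega)$ and $\mc S_f(\omega)$ have positive
lower logarithmic density for every $\omega\in(0,1]$. If $f$ is completely multiplicative,
this holds for every $\omega>0$.
\end{thm}

\begin{rem}
Both theorems are slightly stronger than their counterparts in \cite{Man}, which concern
upper logarithmic density.
\end{rem}

\subsection{Background and proof strategy}
\subsubsection{Initial setup}
Since $\mc S_f(\omega)=\mc L_{1/f}(\omega)$, and since $\mc L_f(\omega)$ shrinks as
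$\omega$ grows, we may assume that $\omega\ge1$ and $\underline\delta(\mc L_f(\omega))=0$.
Throughout, we write
$$
g:=\log f,\qquad g_\lambda:=g-\lambda\log,\qquad \Delta:=\log\omega\ge0 .
$$
Thus $g$ is additive, and $g(n)\le\max\{g(n-1),g(n+1)\}+\Delta$ for every $n\geq 2$
outside $\mc L_f(\omega)$. For a real additive function $h$, set
$$
U_h(y):=\sum_{p^k\le y}\frac{\min\{1,h(p^k)^2\}}{p^k},\qquad
A_h(y):=\sum_{\substack{p^k\le y\\ |h(p^k)|\le1}}\frac{h(p^k)}{p^k}\Big(1-\frac1p\Big).
$$
We say that $g$ has \emph{finite concentration} if $U_{g_\lambda}(\infty)<\infty$ for some
$\lambda\in\R$. The name reflects a theorem of Erd\H os \cite[Thm.~V]{Erd}, which we do not
need.

The Tur\'an--Kubilius inequality \cite[Ch.~III.3]{Ten} states that, uniformly over real
additive $h$ and $y\ge2$,
$$
\sum_{n\le y}\Big(h(n)-\sum_{p^k\le y}\frac{h(p^k)}{p^k}\Big(1-\frac1p\Big)\Big)^2
\ll y\sum_{p^k\le y}\frac{h(p^k)^2}{p^k}.
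$$
Replacing $h(p^k)$ by $0$ whenever $|h(p^k)|>1$ changes $h(n)$ for at most $yU_h(y)$
integers $n\le y$. Chebyshev's inequality therefore gives
\begin{equation}\label{eq:TK}
|\{n\le y:\ |h(n)-A_h(y)|>\eta\}|\ll \eta^{-2}\,y\,U_h(y)\qquad(0<\eta\le1).
\end{equation}
Apart from this, we use only Mertens' estimates and Dirichlet's theorem that $\sum1/p$
diverges over each reduced residue class.

\subsubsection{Historical overview}
Erd\H os \cite{Erd} proved that a non-decreasing additive function is a multiple of
$\log$, and conjectured that exceptions of density $0$ may be allowed. Partial progress was
made in \cite{Man22} by means of the Matom\"aki--Radziwi\l\l{} theorem \cite{MR}. The
conjecture was then settled in an unpublished AI-assisted manuscript, which we know through
the account of it in \cite{Man}. That proof replaces $g$ by $g_\lambda/s$, with $\lambda$
and $s$ depending on the scale, and clips the result to a bounded interval.

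\subsubsection{The strategy of \cite{Man}}
Mangerel first proves that $g$ has finite concentration, and then treats that case
separately. The main difficulty is in the first part. A sequence without local maxima may
still oscillate, by way of near-ties $g(n+1)=g(n)+O(1)$. These are excluded in \cite{Man}
by a new concentration bound for $g(n+1)-g(n)$, which rests on a correlation estimate of
Tao and Ter\"av\"ainen. The resulting long monotone runs are then excluded by the short
interval theorem of \cite{Man22}, together with moment estimates of Ruzsa and Elliott and a
comparison of two different clippings.

\subsubsection{Proving Theorem \ref{thm:main}}
We keep the division into two parts, as well as the idea of normalising and clipping $g$.
The rest of the first part is replaced by two observations.

The first is that near-ties need not be studied at all. If $s\to\infty$, then the clipped
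function $F$ is almost unchanged by $n\mapsto dn$. The absence of a local maximum at $2n+1$
then shows that $M(n):=\max\{F(n),F(n+1)\}$ essentially satisfies
$M(2n),M(2n+1)\le M(n)$. Logarithmic averages are invariant under doubling, so equality
holds, and we deduce that $F$ is locally constant (Proposition \ref{prop:stable}). Doubling
arguments of this kind were used for sign patterns of the Liouville function by Hildebrand
\cite{Hil86} and by Matom\"aki, Radziwi\l\l{} and Tao \cite{MRT}, and our handling of
logarithmic averages follows \cite{MRT}. The passage from $M$ back to $F$ adapts
Hildebrand's theorem on stable sets \cite{Hil85}, which uses configurations of Heath-Brown
\cite{HB}.

The second is that no short interval theorem is needed. By a variance computation, a
locally constant function has the expected average over the multiples of almost every prime
(Lemma \ref{lem:mult}). This use of duality is in the spirit of the work of Elliott
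\cite{Ell} and Hildebrand \cite{Hil88} on differences of additive functions. We apply the
lemma twice. Multiplication by one well-chosen prime shows that the concentration of
$g_\lambda/s$, known up to $X$, persists up to $X^C$. On that long range, multiplication by
$p\le X$ hardly moves the range of summation, but it translates the values by
$g_\lambda(p)/s$. Hence $g_\lambda(p)/s$ is usually small, contrary to the choice of $s$.

In the second part we fix the small prime factors of $n-1$, $n$ and $n+1$, as in
\cite[Sec.~5]{Man}. Prescribing them completely yields a single pointwise inequality,
\eqref{eq:key} below, from which Theorem \ref{thm:main} can be read off.

\subsubsection{Deducing Theorem \ref{thm:sark}}
Inequality \eqref{eq:key} loses nothing in $\Delta$, so Theorem \ref{thm:sark} follows by
substituting a few triples into it. This is done in Section \ref{sec:sark}.

\section{Reduction to finite concentration}\label{sec:red}
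In this section we prove the following result.

\begin{thm}[Few local maxima force finite concentration]\label{thm:conc}
If $\underline\delta(\mc L_f(\omega))=0$, then $g$ has finite concentration.
\end{thm}

In this section and the next, $x$ tends to infinity along a sequence. Functions and
parameters may depend on $x$ unless they are called \emph{fixed}, and \emph{bounded} means
bounded uniformly in $x$. For real-valued $F$ and $G$ we write
$$
\E F=\E F(n):=\frac1{\log x}\sum_{n\le x}\frac{F(n)}n .
$$
We write $F\approx G$ if $\E|F-G|=o(1)$, and $F\lesssim G$ if $\E\max\{F-G,0\}=o(1)$. If
$F$ is bounded and $d\ge1$, $b\ge0$ are fixed integers, then a change of variable gives
\begin{equation}\label{eq:cov}
\E F(dn+b)=d\,\E\big(F(n)1_{n\equiv b\ (\mathrm{mod}\ d)}\big)+o(1).
\end{equation}
So we may substitute $dn+b$ for $n$ in any relation $\approx$ or $\lesssim$ between bounded
functions. Moreover,
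\begin{equation}\label{eq:split}
\E F=\frac1d\sum_{0\le b<d}\E F(dn+b)+o(1).
\end{equation}

\begin{defn}
A function $F:\N\to\R$ is \emph{stable} if it is bounded and $F(dn)\approx F(n)$ for every
fixed $d\in\N$.
\end{defn}

The proof of the next statement is deferred to Section \ref{sec:stable}.

\begin{prop}[Stable functions without local maxima]\label{prop:stable}
If $F$ is stable and $F(n+1)\lesssim\max\{F(n),F(n+2)\}$, then $F(n+1)\approx F(n)$.
\end{prop}

Its conclusion is exploited through the following lemma.

\begin{lem}[Averages over multiples of a prime]\label{lem:mult}
Let $F$ be bounded, with $F(n+1)\approx F(n)$. Let $I=(Y,Z]$, where $Y\to\infty$ and
$Y\le Z\le x$, and put
$$
e_p:=\frac1{\log x}\Big(\sum_{m:\ pm\in I}\frac{F(pm)}m-\sum_{n\in I}\frac{F(n)}n\Big).
$$
Then $\sum_{p\le\sqrt Y}e_p^2/p=o(1)$.
\end{lem}

\begin{proof}
All primes in this proof are at most $\sqrt Y$. Choose real numbers $c_p$ with
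$\sum_p c_p^2/p=1$ and $\sum_p c_pe_p/p=(\sum_p e_p^2/p)^{1/2}$, and set
$w(n):=\sum_pc_p(1_{p\mid n}-1/p)$. Then
$$
\sum_p\frac{c_pe_p}p=\frac1{\log x}\sum_{n\in I}\frac{F(n)w(n)}n,
\qquad |w(n)|\le\sum_p|c_p|\le\sqrt Y .
$$
Fix $H\in\N$, and write
$$
w_H(n):=\frac1H\sum_{0\le j<H}w(n+j)=\sum_pc_p\theta_p(n),\qquad
\theta_p(n):=\frac1H\sum_{0\le j<H}\Big(1_{p\mid n+j}-\frac1p\Big).
$$
The number of multiples of $p$ among $H$ consecutive integers has mean $H/p$ and takes at
most two adjacent values, so its variance is at most $H/p$. Hence $\theta_p^2$ has mean at
most $1/(pH)$ over a period. For $p\ne p'$, the product $\theta_p\theta_{p'}$ has mean $0$
by the Chinese remainder theorem. In either case, counting integers in residue classes
shows that $\sum_{n\le t}\theta_p(n)\theta_{p'}(n)$ is $t$ times the mean, plus $O(1)$.
Thus $\sum_{n\le t}w_H(n)^2\le t/H+O(Y)$, and partial summation gives
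\begin{equation}\label{eq:wH}
\sum_{n\in I}\frac{w_H(n)^2}n\le\frac{\log x}H+O(1).
\end{equation}
For each $0\le j<H$ we have
$$
\sum_{n\in I}\frac{F(n)w(n+j)}n=\sum_{n\in I}\frac{F(n-j)w(n)}n+O_H(1)
=\sum_{n\in I}\frac{F(n)w(n)}n+o(\log x).
$$
The first equality uses $|w|\le\sqrt Y$. The second uses $F(n+1)\approx F(n)$, the
Cauchy--Schwarz inequality, and \eqref{eq:wH} with $H=1$. Averaging over $j$ and applying
Cauchy--Schwarz and \eqref{eq:wH} once more, we obtain
$\sum_pc_pe_p/p\ll H^{-1/2}+o(1)$. Since $H$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc} assuming Proposition \ref{prop:stable}]
Let $x\to\infty$ along a sequence on which $\E1_{\mc L_f(\omega)}=o(1)$. Fix
$\e\in(0,1/4)$ and an integer $C\ge6$. We will choose $\e$ to be a small absolute constant,
and then $C$ large in terms of $\e$. Implied constants in this proof are absolute. Put
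$$
X:=x^{1/C},\qquad u_n:=\frac{\log n}{\log X}.
$$

\smallskip\noindent\textbf{Step 1: Normalising.}
Let $s$ be the least element of $\{1,2,4,\dots\}$ such that
$U_{g_\lambda/s}(X)\le\e$ for some $\lambda\in\R$, and choose such a $\lambda$. The term
$p^k=2$ forces $|g_\lambda(2)|\le s$, so $\lambda/s$ is bounded. Passing to a subsequence,
we may assume that $1/s\to\sigma$ and $\lambda/s\to\tau$. Taking limits term by term gives
$$
U_{\sigma g-\tau\log}(\infty)\le\e .
$$
If $\sigma>0$, then $U_{g_{\tau/\sigma}}(\infty)\le\e/\sigma^2$ and we are done. So suppose
that $\sigma=0$. Then $\tau=0$ as well, because $\sum_p1/p$ diverges. We shall derive a
contradiction.

We first adjust $\lambda$. Write $h_0:=g_\lambda/s$. The reciprocals of the primes
$q\in(X^{1/4},X^{1/2}]$ sum to $\log2+o(1)$, and those with $|h_0(q)|>2\sqrt\e$ contribute
at most $1/4$. The others satisfy $|h_0(q)/u_q|\le8\sqrt\e$. By the pigeonhole principle,
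there are a number $\beta$ with $|\beta|\le8\sqrt\e$ and a set $\mc Q$ of primes in
$(X^{1/4},X^{1/2}]$ such that the additive function $h(n):=h_0(n)-\beta u_n$ satisfies
\begin{equation}\label{eq:Q}
|h(q)|\le\frac1{20C}\quad(q\in\mc Q),\qquad\sum_{q\in\mc Q}\frac1q\gg\frac1C .
\end{equation}
We have $h=g_{\lambda'}/s$ for some $\lambda'$ with $\lambda'/s\to0$. In particular,
\begin{equation}\label{eq:fixed}
h(n)=o(1)\quad\text{for each fixed }n.
\end{equation}
By Mertens' estimates, we also have
$$
U_h(X)\le2\e+2\beta^2\sum_{p^k\le X}\frac{u_{p^k}^2}{p^k}\ll\e .
$$
It suffices to show that $U_h(X)\le\e/4$ for large $x$. Indeed, this gives
$U_{2h}(X)\le\e$, which contradicts the minimality of $s$ since $s\to\infty$.

\smallskip\noindent\textbf{Step 2: Clipping.}
Let $\alpha:=A_h(X)$ and $\phi(t):=\max\{-2,\min\{2,t\}\}$, so that $\phi$ is
non-decreasing and $1$-Lipschitz. Define
$$
F(n):=\phi(h(n)-\alpha),\qquad G(n):=\max\{0,1-|h(n)-\alpha|\}.
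$$
Fix $d,J\in\N$. If no prime $p\mid d$ has $p^J\mid n$, then $h(dn)-h(n)=h(dr)-h(r)$ for
some $r\mid d^J$, and this is $o(1)$ uniformly in $n$ by \eqref{eq:fixed}. The indicator of
the remaining $n$ has average at most $d2^{-J}+o(1)$. As $J$ is arbitrary, $F$ is stable.
Furthermore, every $n\ge2$ outside $\mc L_f(\omega)$ satisfies
$$
h(n)\le\max\{h(n-1),h(n+1)\}+\frac{\Delta+|\lambda'|}{s},
$$
and the last term is $o(1)$. Proposition \ref{prop:stable} therefore gives
$F(n+1)\approx F(n)$. Since $G=\max\{0,1-|F|\}$, we also have $G(n+1)\approx G(n)$. Thus
Lemma \ref{lem:mult} applies to both $F$ and $G$.

\smallskip\noindent\textbf{Step 3: Concentration persists up to $X^C$.}
Consider the non-decreasing function
$$
R(v):=\frac1{\log X}\sum_{n\le X^v}\frac{G(n)}n .
$$
For $X^{3/4}\le y\le X$, Cauchy--Schwarz and Mertens' estimates give
$|A_h(y)-\alpha|\ll U_h(X)^{1/2}\ll\sqrt\e$. If $\e$ is small, then \eqref{eq:TK} with
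$\eta=1/4$ shows that $G(n)\ge1/2$ for all but $O(\e y)$ integers $n\le y$. By partial
summation, $R(1)-R(3/4)\ge1/8-O(\e)-o(1)$. We now choose $\e$ so small that, for large $x$,
$$
R(1)-R(3/4)\ge1/9 .
$$

Let $v$ be an integer with $3\le v\le C$, and apply Lemma \ref{lem:mult} to $G$ with
$I=(X,X^v]$. By \eqref{eq:Q}, some $q\in\mc Q$ has $e_q=o(1)$. Moreover,
$G(qm)\ge G(m)-1/(20C)$ unless $q\mid m$, and the multiples of $q$ contribute $o(1)$
below. Hence
$$
R(v)-R(1)=\frac1{\log X}\sum_{m:\ qm\in I}\frac{G(qm)}m+o(1)
\ge R(v-u_q)-R(1-u_q)-\frac1{20}-o(1).
$$
Since $1/4<u_q\le1/2$, it follows that for large $x$,
$$
R(v)-R(v-1)\ge R(v)-R(v-u_q)\ge R(1)-R(3/4)-\frac1{20}-o(1)\ge\frac1{20}.
$$
Summing over $v$, and recalling that $\log x=C\log X$, we obtain
\begin{equation}\label{eq:persist}
\frac1{\log x}\sum_{X^2<n\le x}\frac{G(n)}n\ge\frac{C-2}{20C}\ge\frac1{30}.
\end{equation}

\smallskip\noindent\textbf{Step 4: The values $h(p)$ are small.}
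Now apply Lemma \ref{lem:mult} to $F$ with $I=(X^2,x]$, and let $p\le X$. In the definition
of $e_p$, changing the range $pm\in I$ to $m\in I$ costs $O(\log p/\log x)$. Replacing
$h(pm)$ by $h(m)+h(p)$ affects only the multiples of $p$, and costs $O(1/p)$. Therefore
$$
\frac1{\log x}\sum_{m\in I}\frac{\phi(h(m)-\alpha+h(p))-\phi(h(m)-\alpha)}m
=e_p+O\Big(\frac{\log p}{\log x}+\frac1p\Big).
$$
As $\phi$ is non-decreasing, there is no cancellation in this sum. As $\phi(t)=t$ on
$[-2,2]$, each numerator has absolute value at least $G(m)\min\{1,|h(p)|\}$. So
\eqref{eq:persist} yields
$$
\min\{1,|h(p)|\}\ll|e_p|+\frac{\log p}{\log x}+\frac1p .
$$
Squaring and summing, we find that
$$
\sum_{C<p\le X}\frac{\min\{1,h(p)^2\}}p
\ll\sum_{p\le X}\frac{e_p^2}p+\frac{(\log X)^2}{(\log x)^2}+\sum_{p>C}\frac1{p^3}
\ll\frac1{C^2}+o(1).
$$
The primes $p\le C$ and the powers $p^k$ with $k\ge2$ contribute $o(1)$ to $U_h(X)$, by
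\eqref{eq:fixed} and dominated convergence. Thus $U_h(X)\ll C^{-2}+o(1)$. If $C$ is large
enough in terms of $\e$, then $U_h(X)\le\e/4$ for large $x$, as required.
\end{proof}

\section{Stable functions without local maxima}\label{sec:stable}
Here we prove Proposition \ref{prop:stable}. We need the following consequence of
stability, whose proof is the familiar argument of Daboussi and K\'atai (see \cite{Kat}).

\begin{lem}\label{lem:AP}
If $F$ is stable, then $\E F(Ln+b)=\E F+o(1)$ for all fixed integers $L\ge1$ and $b\ge0$.
\end{lem}

\begin{proof}
Put $\mu(b):=\E F(Ln+b)$. By \eqref{eq:cov}, up to $o(1)$ this depends only on $b$ modulo
$L$. Let $r\geq 1$ be coprime to $L$, and fix a finite set $\mc P$ of primes
$p\equiv r\pmod L$. Put $\ell:=\sum_{p\in\mc P}1/p$, and let $\nu(n)$ count the
$p\in\mc P$ that divide $Ln+rb$. For $p\in\mc P$, the multiples of $p$ in the class $rb$
modulo $L$ form the class $pb$ modulo $pL$. So \eqref{eq:cov} and stability give
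$$
\E\big(F(Ln+rb)1_{p\mid Ln+rb}\big)=\frac1p\,\E F(p(Ln+b))+o(1)=\frac{\mu(b)}p+o(1).
$$
The Chinese remainder theorem gives $\E(\nu-\ell)^2\le\ell+o(1)$. Summing over $p\in\mc P$
and applying Cauchy--Schwarz, we get
$$
\ell\,(\mu(b)-\mu(rb))=\E\big(F(Ln+rb)(\nu(n)-\ell)\big)+o(1)\ll\sqrt\ell+o(1).
$$
By Dirichlet's theorem $\ell$ may be taken arbitrarily large, so $\mu(rb)=\mu(b)+o(1)$.
Hence, up to $o(1)$, $\mu(b)$ depends only on $\gcd(b,L)$. Finally, for each $d\mid L$,
\eqref{eq:split} shows that the average of $\mu(b)$ over $b=0,d,\dots,L-d$ is
$\E F(dn)+o(1)=\E F+o(1)$. The lemma follows by downward induction on $d=\gcd(b,L)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
Let $M(n):=\max\{F(n),F(n+1)\}$. We show that $M(n+1)\approx M(n)$, and then that
$F\approx M$.

By hypothesis,
$$
F(2n+1)\lesssim\max\{F(2n),F(2n+2)\}\approx M(n).
$$
Hence $M(2n)\lesssim M(n)$ and $M(2n+1)\lesssim M(n)$. But \eqref{eq:split} gives
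$\E M(2n)+\E M(2n+1)=2\,\E M(n)+o(1)$, so in fact
$$
M(2n)\approx M(2n+1)\approx M(n).
$$
Put $\gamma:=\E|M(n+1)-M(n)|$. Using \eqref{eq:split} again,
$$
\gamma=\tfrac12\,\E|M(2n+1)-M(2n)|+\tfrac12\,\E|M(2n+2)-M(2n+1)|+o(1)
=\tfrac12\gamma+o(1).
$$
Thus $M(n+1)\approx M(n)$. Together with \eqref{eq:split}, this shows that $M$ has average
$\E M+o(1)$ along every fixed arithmetic progression.

For each $k$ there are positive integers $a_1<\dots<a_k$ with $(a_j-a_i)\mid a_i$ whenever
$i<j$. Indeed, if $a_1,\dots,a_k$ have this property and $L:=a_1\cdots a_k$, then so do the
$k+1$ integers $L,L+a_1,\dots,L+a_k$. Fix $k$ and such integers $a_i$, with product $L$.
Put $D:=M-F\ge0$ and
$$
D_i(n):=D(Ln+a_i)\approx M(Ln)-F(Ln+a_i).
$$
By Lemma \ref{lem:AP}, $\E D_i=\E D+o(1)$. Now let $i<j$ and $d:=a_j-a_i$. The integers
$Ln+a_i$ and $Ln+a_j$ are consecutive multiples of $d$, so stability gives
$$
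\min\{D_i(n),D_j(n)\}\approx M(Ln)-\max\{F(Ln+a_i),F(Ln+a_j)\}
\approx M(Ln)-M\Big(\frac{Ln+a_i}d\Big).
$$
The right-hand side has average $o(1)$. Since the $D_i$ are non-negative, we have
$$
\sum_{i}D_i\le\max_iD_i+\sum_{i<j}\min\{D_i,D_j\},
$$
and on averaging we obtain $k\,\E D\le\sup D+o(1)$. As $D$ is bounded and $k$ is arbitrary,
$\E D=o(1)$. Hence $F(n+1)\approx M(n+1)\approx M(n)\approx F(n)$.
\end{proof}

\section{Functions of finite concentration: the proof of Theorem \ref{thm:main}}
\label{sec:fin}
By Theorem \ref{thm:conc}, we may now fix $\lambda\in\R$ such that $h:=g_\lambda$ satisfies
$U_h(\infty)<\infty$. The following definition describes the ways in which small primes can
divide three consecutive integers.

\begin{defn}
A triple $(a,b,c)$ of positive integers is \emph{admissible} if
\begin{enumerate}[(i)]
\item $3\mid abc$, and no odd prime divides two of $a,b,c$; and
\item either $b$ is even and $a,c$ are odd, or $b$ is odd and $a,c$ are congruent to $0$
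and $2$ modulo $4$ in some order.
\end{enumerate}
\end{defn}

\begin{lem}[Realising admissible triples]\label{lem:triple}
Let $(a,b,c)$ be admissible and let $0<\eta\le1$. Then the integers $n$ satisfying
$$
|g(n)-g(n-1)-h(b)+h(a)|\le\eta,\qquad |g(n)-g(n+1)-h(b)+h(c)|\le\eta
$$
have positive lower natural density, and so positive lower logarithmic density.
\end{lem}

\begin{proof}
Let $h_y$ be the additive function that agrees with $h$ on the powers of primes $p>y$ and
vanishes on the other prime powers. Then
$$
U_{h_y}(\infty)\le\kappa(y):=\sum_{p>y}\Big(\frac{\min\{1,h(p)^2\}}p+\frac2{p^2}\Big),
$$
and $\kappa(y)\to0$ as $y\to\infty$. Fix $y\ge abc$ with $26\kappa(y)/\eta^2\le1/20$.

We impose one congruence on $n$ for each prime $p\le y$. If $p\nmid abc$, then $p\ge5$ and
we require $n\equiv2\pmod p$. Otherwise, let $p^k$ be the highest power of $p$ dividing one
of $a,b,c$, and require the corresponding member of $n-1,n,n+1$ to be congruent to $p^k$
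modulo $p^{k+1}$. These conditions define a residue class $\mc A$ to a modulus $Q$ with no
prime factor exceeding $y$. By admissibility, for $n\in\mc A$ each $p\le y$ divides
$n-1,n,n+1$ to exactly the same powers as it divides $a,b,c$. So the values of $h-h_y$ at
$n-1,n,n+1$ are $h(a),h(b),h(c)$.

It remains to control $h_y=h_z+(h_y-h_z)$, where $z>y$ is a further parameter. By
\eqref{eq:TK}, we can fix $z$ so large that, for all large $N$,
$$
|h_z(m)-A_{h_z}(N+1)|\le\eta/5
$$
for all but at most $N/(20Q)$ integers $m\le N+1$. Next, let $j\in\{-1,0,1\}$ and let $n$
run through $\mc A$. Outside a set of relative density at most $\kappa(y)$, we have
$$
(h_y-h_z)(n+j)=\sum_{\substack{y<p\le z\\ |h(p)|\le1}}h(p)1_{p\mid n+j}.
$$
By the Chinese remainder theorem, this periodic sum has a mean $\mu$ on $\mc A$ that does
not depend on $j$, and its variance is at most $\kappa(y)$. Chebyshev's inequality gives
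$|(h_y-h_z)(n+j)-\mu|\le\eta/5$ outside a set of relative density at most
$26\kappa(y)/\eta^2\le1/20$.

Consequently, for large $N$ there are at least $N/(2Q)$ integers $n\le N$ in $\mc A$ with
$|h_y(n)-h_y(n\pm1)|\le4\eta/5$ for both signs. Since
$g(n)-g(n\pm1)=h(n)-h(n\pm1)+O(|\lambda|/n)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $\underline\delta(\mc L_f(\omega))=0$, Lemma \ref{lem:triple} with $\eta$ small shows
that
\begin{equation}\label{eq:key}
h(b)\le\max\{h(a),h(c)\}+\Delta\qquad\text{for every admissible }(a,b,c).
\end{equation}
Put $K:=\max_{d\mid12}|h(d)|$ and $B:=2K+\Delta$.

Let $m\in\N$ and $d:=6/(6,m)$, so that $d$ is coprime to $m$. The triple $(1,dm,1)$ is
admissible, whence $h(d)+h(m)\le\Delta$. Thus $h(m)\le B$ for all $m$.

Next let $q_1,q_2$ be coprime, with $q_2$ odd, say, and put $t:=3/(3,q_1q_2)$. According as
$q_1$ is odd, twice an odd number, or a multiple of $4$, the triple
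$$
(q_1,2t,q_2),\qquad(q_1,t,4q_2),\qquad\text{or}\qquad(q_1,t,2q_2)
$$
is admissible. In each case \eqref{eq:key} gives
\begin{equation}\label{eq:coprime}
\max\{h(q_1),h(q_2)\}\ge-B .
\end{equation}

We finish as in \cite[Lem.~5.3]{Man}. If $h\ge-B$ everywhere, take $P=1$. Otherwise, fix
$q$ with $h(q)<-B$. By \eqref{eq:coprime}, $|h|\le B$ on the integers coprime to $q$. By
\eqref{eq:coprime} again, at most one prime has a power at which $h<-B$. Let $P$ be this
prime if it exists, and let $P=1$ if not. Every $n$ coprime to $P$ is the product of an
integer coprime to $q$ and of powers of fewer than $q$ distinct primes dividing $q$. We
have $|h|\le B$ at each of these coprime factors, so $|h(n)|\le qB$. As
$h(n)=\log(f(n)/n^\lambda)$, this proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:sark}}\label{sec:sark}
Suppose that one of the two sets has lower logarithmic density $0$. We claim that, for some
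$\lambda\in\R$, we have $f(p)=p^\lambda$ for all but at most one prime. If $f$ is
completely multiplicative, this is immediate from Theorem \ref{thm:main}, since
$\log f_\lambda(p^k)=k\log f_\lambda(p)$.

Otherwise we may take $\omega=1$. After replacing $f$ by $1/f$ if necessary, which does not
affect the claim, we have \eqref{eq:key} with $\Delta=0$. For $r\in\{2,4\}$, the triples
$(1,3r,1)$ and $(3,r,1)$ give
$$
h(r)\le-h(3),\qquad h(r)\le\max\{h(3),0\},
$$
so $h(2),h(4)\le0$. The triple $(2,3,4)$ then gives $h(3)\le0$, and $(6,p,4)$ gives
$h(p)\le0$ for $p\ge5$. Suppose that $h(p),h(q)<0$ for two primes $p<q$. Let $a:=2$ if
$q=3$, and $a:=\operatorname{lcm}(6,p)$ otherwise. Then $(a,1,4q)$ is admissible, while
$h(a)\le h(p)<0$ and $h(4q)\le h(q)<0$. This contradicts \eqref{eq:key}, and the claim is
proved.

It remains to see that $\lambda$ is a non-negative integer, for which we use a classical
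finite difference argument. Clearly $\lambda\ge0$. Let $p_0$ be the exceptional prime, or
any prime if there is none. Then $(p_0m+1)^\lambda$ is an integer for every $m\in\N$. With
$k:=\lfloor\lambda\rfloor+1$, the $k$th difference of this sequence at $m$ is an integer of
the form
$$
p_0^k\,\lambda(\lambda-1)\cdots(\lambda-k+1)\,(p_0\xi+1)^{\lambda-k},\qquad m<\xi<m+k .
$$
This tends to $0$ as $m\to\infty$, so it eventually vanishes. Hence
$\lambda\in\{0,\dots,k-1\}$, contrary to the hypothesis on $f$. \qed

\begin{rem}
The method also gives an elementary proof of the conjecture of Erd\H os mentioned in the
introduction. Let $g$ be additive, with $g(n+1)\ge g(n)$ outside a set of lower logarithmic
density $0$. Theorem \ref{thm:conc} applies to $f=e^g$ with $\omega=1$, and Lemma
\ref{lem:triple} then gives $h(a)\le h(b)\le h(c)$ for every admissible triple. Since
$(c,b,a)$ is admissible too, equality holds. The triple $(3,2,1)$ gives $h(2)=h(3)=0$, and
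the triples $(1,6m/(6,m),1)$ then give $h(m)=0$ for all $m$. That is, $g=\lambda\log$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Ell} P.~D.~T.~A. Elliott, \emph{Arithmetic Functions and Integer Products},
Grundlehren Math. Wiss. 272, Springer, New York, 1985.

\bibitem{Erd} P.~Erd\H os, On the distribution function of additive functions,
\emph{Ann. of Math.} (2) \textbf{47} (1946), 1--20.

\bibitem{HB} D.~R. Heath-Brown, The divisor function at consecutive integers,
\emph{Mathematika} \textbf{31} (1984), 141--149.

\bibitem{Hil85} A.~Hildebrand, On a conjecture of Balog,
\emph{Proc. Amer. Math. Soc.} \textbf{95} (1985), 517--523.

\bibitem{Hil86} A.~Hildebrand, On consecutive values of the Liouville function,
\emph{Enseign. Math.} (2) \textbf{32} (1986), 219--226.

\bibitem{Hil88} A.~Hildebrand, An Erd\H os--Wintner theorem for differences of additive
functions, \emph{Trans. Amer. Math. Soc.} \textbf{310} (1988), 257--276.

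\bibitem{Kat} I.~K\'atai, A remark on a theorem of H.~Daboussi,
\emph{Acta Math. Hungar.} \textbf{47} (1986), 223--225.

\bibitem{Man22} A.~P. Mangerel, Additive functions in short intervals, gaps and a
conjecture of Erd\H os, \emph{Ramanujan J.} \textbf{59} (2022), 1023--1090.

\bibitem{Man} A.~P. Mangerel, On S\'ark\"ozy's local extrema conjectures,
arXiv:2610.08424 (2026).

\bibitem{MR} K.~Matom\"aki and M.~Radziwi\l\l, Multiplicative functions in short intervals,
\emph{Ann. of Math.} (2) \textbf{183} (2016), 1015--1056.

\bibitem{MRT} K.~Matom\"aki, M.~Radziwi\l\l{} and T.~Tao, Sign patterns of the Liouville
and M\"obius functions, \emph{Forum Math. Sigma} \textbf{4} (2016), e14.

\bibitem{Sar} A.~S\'ark\"ozy, Unsolved problems in number theory,
\emph{Period. Math. Hungar.} \textbf{42} (2001), 17--35.

\bibitem{Ten} G.~Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number
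Theory}, 3rd ed., Grad. Stud. Math. 163, Amer. Math. Soc., Providence, RI, 2015.
\end{thebibliography}
\end{document}
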